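\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dual}{{\Lambda^{\!*}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tb}{{\widetilde\beta}}
\newcommand{\tW}{\widetilde W}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\win}{W_{\mathrm{in}}}
\newcommand{\maxn}[1]{\|#1\|_{\beta,\max}}
\newcommand{\Tn}[1]{\|#1\|_{\beta,T}}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}

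\title{A short proof of well-posedness for the finite lattice\\
kinetic equations of bosons, fermions, and discrete NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukkarinen, Pirnes and Vuoksenmaa have shown that the finite lattice kinetic
equations of bosons, fermions, and discrete NLS are well-posed up to kinetic
times on all large lattices. They have also estimated how the solution depends on
the regularization of the energy constraint. We give a short, self-contained proof
of both theorems, with the same hypotheses, norms, and explicit constants. The
proof rests on one linear estimate for the collision operator, in a symmetric
seminorm of tensor products. Gr\"onwall's inequality, applied to each factor in
turn, then bounds the solution, and no auxiliary evolution equation has to be
derived or solved. The decay needed in the linear estimate comes from an
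elementary average over the vertices of a regular polygon.
\end{abstract}

\tableofcontents

\section{Introduction}

Kinetic theory predicts that the covariance of a weakly interacting field with
coupling $\lambda$ obeys a closed equation of Boltzmann type on the time scale
$\lambda^{-2}$. For the nonlinear Schr\"odinger equation on a large torus, this
has been confirmed by Deng and Hani \cite{DH}. On a lattice, equilibrium time
correlations have been controlled on this time scale for the discrete nonlinear
Schr\"odinger equation (DNLS) in \cite{LS}, and for fermions in \cite{MNST}. The
Cauchy problem for the limit equations is studied, for instance, in \cite{GIT} in
the continuum and in \cite{LMS} on the lattice. In \cite{LS,LMS}, the energy
$\delta$-function is handled by writing it as a time integral and using dispersive
decay.

Between the microscopic dynamics and its kinetic limit lies the equation obtained
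by truncating the cumulant hierarchy of \cite{LM} at fixed coupling $\lambda$ and
lattice size $L$. This \emph{finite lattice kinetic equation} was introduced by
Lukkarinen, Pirnes and Vuoksenmaa \cite{LPV}, and the hierarchies behind its
quantum versions are derived in \cite{LP}. As the lattice is finite, local
solvability is clear. The content of \cite[Theorem~2.1]{LPV} is that the time of
existence and the bounds do not deteriorate when $\lambda\to0$ and $L\to\infty$.
A companion result, \cite[Theorem~2.4]{LPV}, compares the solutions belonging to
two regularizations of the energy $\delta$-function.

The only earlier proof known to us is the original one. It attaches to the
solution $W$ a family of oscillatory sums $F[W]$, derives a closed two-time
evolution equation for them, and solves that equation in a weighted Banach space.
Two further fixed point arguments then reconstruct $W$ and identify $F[W]$ with
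the solution found first.

Here we prove both theorems by estimating the kinetic equation directly. The map
$F$ serves only to define norms. The argument uses no result of \cite{LPV}, and
the ideas which it takes from that paper are listed in Section~\ref{sec:ideas}.

\subsection{The finite lattice kinetic equation}

Let $d\ge3$ and $L\ge2$ be integers. We write $\Lambda=(\Z/L\Z)^d$ and
$\dual=L^{-1}\Lambda\subset\T^d=(\R/\Z)^d$. For $x\in\Z/L\Z$, the number
$|x|\le L/2$ is the least absolute value of a representative. The components of a
momentum $k\in\dual$ are denoted by $k^{(j)}$, and $\int\rmd k$ stands for
$L^{-d}\sum_{k\in\dual}$. The Fourier transform and its inverse are
\[
 \widehat f(k)=\sum_{y\in\Lambda}\rme^{-\ci2\pi k\cdot y}f(y),\qquad
 \check g(x)=\int\rmd k\,\rme^{\ci2\pi k\cdot x}g(k),
\]
and $\delta_L(k)$ equals $L^d$ at $k=0$ and vanishes elsewhere on $\dual$.

The model is specified by the nearest neighbour dispersion relation
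$\omega(k)=c_0-\sum_{j=1}^d\cos(2\pi k^{(j)})$ with $c_0\in\R$, an even potential
$V\colon\Lambda\to\R$, a coupling $\lambda>0$, and parameters $q\in\{0,1\}$ and
$\theta=\pm1$. The choices $(q,\theta)=(0,1)$, $(1,1)$, and $(1,-1)$ describe DNLS,
bosons, and fermions, respectively. With $\omega_n=\omega(k_n)$, put
\begin{equation}\label{eq:kernel}
 \mathcal K_s=\delta_L(k_0+k_1-k_2-k_3)\,
 \rme^{-\ci s(\omega_0+\omega_1-\omega_2-\omega_3)}
 \bigl(\widehat V(k_1-k_2)+\theta\widehat V(k_1-k_3)\bigr)^2 .
\end{equation}
For $\tau_0\ge0$ and $h_n=h(k_n)$, the collision operator is
\begin{align}
 \mathcal C^\lambda(h,\tau_0)(k_0)
 &=\frac12\int_{|s|\le\lambda^{-2}\tau_0}\rmd s\int\rmd k_1\rmd k_2\rmd k_3\,
 \mathcal K_s\nonumber\\
 &\quad\times\Bigl(\theta(h_1h_2h_3+h_0h_2h_3-h_0h_1h_3-h_0h_1h_2)
 +q(h_2h_3-h_0h_1)\Bigr).\label{eq:C}
\end{align}
The $s$-integral is the regularized energy $\delta$-function. Its domain is
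symmetric, so $\mathcal C^\lambda(h,\tau_0)$ is real for real $h$. The equation to
be solved is
\begin{equation}\label{eq:W}
 W_T=W_0+\int_0^T\rmd t\,\mathcal C^\lambda(W_t,\tau(T,t)),
\end{equation}
where $\tau(T,t)$ is either $T-t$, which gives an equation with memory, or a
constant $T_0>0$.

\section{Main results}

Throughout, we fix $\beta\in(0,1-2/d)$ and initial data $\win\colon\dual\to\R$.
The results are expressed through the \emph{collision control map} of \cite{LPV}.
Its two components, $n=1,2$, are
\begin{equation}\label{eq:F}
 F[W]^{(n)}_{t_1,t_2}(R,k',u,\sigma,x)
 =\int\rmd k\,\rme^{\ci\sum_jR_j\cos(2\pi(k^{(j)}+u_j))+\ci2\pi k\cdot x}\,
 W_{t_1}(\sigma k)^{n-1}\,W_{t_2}(k+k'),
\end{equation}
where $R\in\R^d$, $k'\in\dual$, $u\in\T^d$, $\sigma=\pm1$, and $x\in\Lambda$. For a
time-independent function $h$ we write $F[h]$, so that $F[W_t]=F[W]_{t,t}$. In
terms of the norms defined in Section~\ref{sec:norms} below, set
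\[
 m_0=\maxn{F[\win]},\qquad M_V=\|\widehat V\|_{2/3,1}^2,\qquad
 N_V=\|\widehat V\|_{1/6,1}^2 .
\]

Let $L_\beta(\lambda,\tau_0)=\max((4\tau_0\lambda^{-2})^{1/\beta},\tau_0\lambda^{-2})$.
Given a final time $T_*>0$, we call $\tau$ \emph{admissible} if either
$\tau(T,t)=T-t$ and $L\ge L_\beta(\lambda,T_*)$, or $\tau(T,t)=T_0>0$ and
$L\ge L_\beta(\lambda,T_0)$. In both cases
\begin{equation}\label{eq:range}
 0\le\lambda^{-2}\tau(T,t)\le L^\beta/4\qquad\text{for }0\le t\le T\le T_* .
\end{equation}
The constants $c$ in the following statements depend only on $d$ and $\beta$.
Their values are listed in \eqref{eq:constants}.

\begin{theorem}[Well-posedness]\label{thm:wp}
Suppose that $c_{\beta,1}M_V(1+m_0)^2\,T_*<1$ and that $\tau$ is admissible. Then
\eqref{eq:W} has exactly one solution $W\in C([0,T_*]\times\dual,\R)$ with
$W_0=\win$, and this solution is a continuous function of $\win$. For every
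$T\in[0,T_*]$ it satisfies
\begin{gather}
 \|W_T\|_\infty\le\|\win\|_\infty
 \exp\Bigl(c_3N_V\int_0^T\rmd t\,\maxn{F[W]_{t,t}}\Bigr),\label{eq:wp1}\\
 \|W_T\|_{1/3,\infty}\le\Tn{F[W]}
 \le\frac{m_0}{\sqrt{1-c_{\beta,2}M_Vm_0T}}\le\frac2{\sqrt3}\,m_0 .\label{eq:wp2}
\end{gather}
\end{theorem}

\begin{remark}
The proof gives existence, uniqueness, and continuous dependence as soon as
$c_{\beta,2}M_Vm_0T_*<2$, for every continuous $\tau$ satisfying \eqref{eq:range}.
The guaranteed time of existence is thus of order $m_0^{-1}$, instead of
$(1+m_0)^{-2}$.
\end{remark}

\begin{definition}[Error term]\label{def:E}
Put $\tb=(1-\beta)/2$, $p=d\tb>1$, and
$\eta=(p-1)^{-1}2^{-p}\bigl(2+\frac4{\pi\beta}\bigr)^d$. Let $\ttau$ be a constant
$\widetilde T_0>0$, and let $T\ge0$.
\begin{enumerate}
\item[(a)] If $\tau=T_0$, then
$\mathcal E_\beta(\lambda,\tau,\ttau,T)
=\eta\,T\,|T_0^{1-p}-\widetilde T_0^{1-p}|\,\lambda^{2p-2}$.
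\item[(b)] If $\tau(T,t)=T-t$, then, with $U=\lambda^{-2}\min(T,\widetilde T_0)$,
\[
 \mathcal E_\beta(\lambda,\tau,\ttau,T)
 =(1+\eta+\eta\ell)\,T\,\max(1,U)^{-\min(p-1,1)},
\]
where $\ell=\max(|p-2|^{-1},1)$ for $p\ne2$, and $\ell=\ln(U+\rme)$ for $p=2$.
\end{enumerate}
\end{definition}

This is the error term of \cite[Definition~2.3]{LPV}, with its last two cases
written as one formula.

\begin{theorem}[Error estimate]\label{thm:err}
Suppose that $2c_{\beta,2}M_Vm_0T_*\le1$, that $\tau$ and $\ttau$ are admissible,
and that $\ttau$ is constant. Let $W,\tW\in C([0,T_*]\times\dual,\R)$ solve
\eqref{eq:W} with $\tau$ and $\ttau$, respectively, and let $W_0=\tW_0=\win$. For
$T\in[0,T_*]$, write $\mathcal E=\mathcal E_\beta(\lambda,\tau,\ttau,T)$ and
$\widetilde m=\Tn{F[\tW]}$. Then
\begin{gather}
 \|W_T-\tW_T\|_{1/3,\infty}\le\Tn{F[W]-F[\tW]}
 \le c_{\beta,4}M_V\widetilde m^2\,\mathcal E,\label{eq:err1}\\
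 \|W_T-\tW_T\|_\infty\le
 c_5N_V\widetilde m\,(1+c_{\beta,4}c_6M_V\widetilde mT)\,
 \rme^{8c_3N_V\widetilde mT}\,\mathcal E\sup_{t\in[0,T]}\|\tW_t\|_\infty .
 \label{eq:err2}
\end{gather}
\end{theorem}

These are Theorems 2.1 and 2.4 of \cite{LPV}, and the constants are the ones given
there. With $\br z=(1+|z|^2)^{1/2}$, $L_0=16^{1/(1-\beta)}$, and
$\kappa=\br{L_0/2}^{1/3}\ge2$, they read
\begin{equation}\label{eq:constants}
\begin{gathered}
 c_{\beta,1}=\max\Bigl(c_{\beta,2},\frac{\sqrt3}6c_3\Bigr),\qquad
 c_{\beta,2}=c_{\beta,4}\max\biggl(2d,\ \frac12
 \Bigl(\frac d{d-1}\,\frac{\sqrt\pi\,\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)}\Bigr)^d\biggr),\\
 c_3=\frac{c_5c_6}8,\qquad
 c_{\beta,4}=32(2^{2d/3}+3)(2^{7/6}\sqrt3\,\kappa)^d,\qquad
 c_5=8\cdot2^{d/6}(2^{d/6}+3),\\
 c_6=\inf_{0<\beta<1-2/d}c_{\beta,6},\qquad
 c_{\beta,6}=2+\frac{2^{p+1}}{p-1}\Bigl(1+\frac2{\pi\beta}\Bigr)^d .
\end{gathered}
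\end{equation}

\subsection{Definitions of the norms}\label{sec:norms}

For $f\colon\dual\to\CC$, let $\|f\|_\infty=\max|f|$ and
\[
 \|f\|_{\nu,1}=\sum_{y\in\Lambda}|\check f(y)|\prod_{j=1}^d\br{y_j}^\nu,\qquad
 \|f\|_{\nu,\infty}=\max_{y\in\Lambda}|\check f(y)|\prod_{j=1}^d\br{y_j}^\nu .
\]
For $r\ge0$ and $x\in\Z/L\Z$, the weight of \cite{LPV} is
\begin{equation}\label{eq:Phi}
 \Phi(r,x)=\br x^{1/3-\gamma(r)}\max\Bigl(1,\frac{\varphi(r)}{\br x^{1/2}}\Bigr),
 \qquad
 \varphi(r)=\frac{\br{\min(r,L^\beta)}^{1/2}}{\br{(r-L^\beta)_+}^{\beta/2}} .
\end{equation}
Here $\gamma(r)=0$ for $r\le a_L=\frac32L^\beta$, $\gamma(r)=\frac13$ for
$r\ge b_L=\max(2L^\beta,L/8)$, and $\gamma$ is affine on $[a_L,b_L]$. We put
$\Phi(z,x)=\Phi(|z|,x)$ for $z\in\CC$, and $\Phi^d(z,x)=\prod_j\Phi(z_j,x_j)$ for
$z\in\CC^d$ and $x\in\Lambda$. For fixed $L$ this weight is bounded. Finally, for
$G$ with the same components and arguments as in \eqref{eq:F},
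\begin{align*}
 \maxn{G_{t_1,t_2}}&=\max_{n=1,2}\ \sup_{R,k',u,\sigma,x}
 \Phi^d(R,x)\,|G^{(n)}_{t_1,t_2}(R,k',u,\sigma,x)|,\\
 \Tn G&=\sup_{t_1,t_2\in[0,T]}\maxn{G_{t_1,t_2}} .
\end{align*}

\subsection{Structure and key ideas of the proof}\label{sec:ideas}

In Section~\ref{sec:F} we observe that $\maxn{F[W]_{t_1,t_2}}$ is the larger of
two numbers $[1,W_{t_2}]$ and $[W_{t_1},W_{t_2}]$, where $[f,g]$ is symmetric and
is a seminorm in each argument. Section~\ref{sec:est} shows that
\begin{equation}\label{eq:idea}
 [f,\mathcal C^\lambda(h,\tau(T,t))]\le K\,\maxn{F[h]}\,[f,h]
 \qquad\text{for \emph{every} function }f,
\end{equation}
with $K/M_V$ depending only on $d$ and $\beta$. Since $f$ is arbitrary, we may take
it to be the solution itself, frozen at one time. Gr\"onwall's inequality carries
the second argument of $[W_{t_1},W_{t_2}]$ back to time zero, and by symmetry it
then does the same for the first. This yields the a priori bound of
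Section~\ref{sec:proofs}, after which existence is a routine finite-dimensional
matter. It replaces the evolution equation for $F[W]$ and the three fixed point
problems of \cite[Sections 4.2, 6, and 7.1]{LPV}.

The second simplification is in the proof of \eqref{eq:idea}. We keep
$z_j=R_j\rme^{\ci2\pi u_j}$ as a complex number throughout. A collision moves
$z_j$ to a vertex of a regular $L$-gon of radius $|s|$, and few of these vertices
can lie near the origin. This is Lemma~\ref{lem:polygon}, which gives decay for
each fixed $s$ and therefore serves both theorems. In \cite{LPV}, the new value of
$|z_j|$ is bounded from below by the reverse triangle inequality, which discards
the angle. The integrations in \cite[Lemmas 5.3--5.6]{LPV} then use H\"older's
inequality in $s$, an exceptional set of momenta, and a singular integral. None of
these is needed here.

Besides the map $F$ and the weight $\Phi$, we owe to \cite{LPV} the grouping of the
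four momenta into two pairs and the addition rule for phases (Lemmas 4.2 and 3.5
there). Our Lemma~\ref{lem:weight} is a variant of their Lemma~5.1, with two cases
in the proof instead of five. Bounding a superposition of shifts through the
moderate growth of a weight is also a familiar device in time-frequency analysis
\cite[Chapter~11]{G}. The Appendix contains only the arithmetic which matches our
bounds to Definition~\ref{def:E} and to the values \eqref{eq:constants}.

\section{Preliminaries}

We will use Peetre's inequality in the form
\begin{equation}\label{eq:peetre}
 \br r\le\sqrt2\,\br{r'}\br{r''}\qquad\text{whenever }|r|\le|r'|+|r''|,
\end{equation}
which follows from $r^2\le2(r')^2+2(r'')^2$. It applies to sums in $\Z/L\Z$ as
well, because $|\cdot|$ satisfies the triangle inequality there.

\begin{lemma}\label{lem:polygon}
Let $0<\nu\le\frac12$, $z\in\CC$, and $s\in[-L/4,L/4]$. Then
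\[
 \frac1L\sum_{n\in\Z/L\Z}\br{z+s\,\rme^{\ci2\pi n/L}}^{-\nu}
 \le\min\Bigl(1,\frac94|s|^{-\nu}\Bigr).
\]
\end{lemma}

\begin{proof}
The bound $1$ is obvious, so assume $|s|\ge1$. Write $P_n=z+s\,\rme^{\ci2\pi n/L}$,
and choose $n_0$ for which $|P_{n_0}|$ is smallest. Then
\[
 2|P_{n_0+n}|\ge|P_{n_0+n}-P_{n_0}|=2|s|\sin(\pi|n|/L)\ge4|s||n|/L .
\]
Separating the term $n=0$, we bound the average by
\[
 \frac1L+2\int_0^{1/2}\rmd r\,(2|s|r)^{-\nu}
 =\frac1L+\frac{|s|^{-\nu}}{1-\nu}\le\frac1{4|s|}+2|s|^{-\nu}
 \le\frac94|s|^{-\nu}.\qedhere
\]
\end{proof}

We denote the $d$-th power of this bound by
\begin{equation}\label{eq:D}
 D_\nu(s)=\min\Bigl(1,\frac94|s|^{-\nu}\Bigr)^d .
\end{equation}
Then $D_{1/2}\le D_\tb$, and $D_\tb$ is integrable over $\R$ since $d\tb>1$.

\section{Collision control map}\label{sec:F}

\subsection{A symmetric form of the norm}

For $z\in\CC^d$ and $x\in\Lambda$, define a function on $\dual$ by
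\[
 e_{z,x}(k)=\exp\Bigl(\ci\operatorname{Re}\sum_{j=1}^dz_j\rme^{\ci2\pi k^{(j)}}
 +\ci2\pi k\cdot x\Bigr).
\]
Then $e_{z,x}\,e_{z',x'}=e_{z+z',x+x'}$, and the exponential in \eqref{eq:F} is
$e_{z,x}$ with $z_j=R_j\rme^{\ci2\pi u_j}$. By a \emph{motion} we mean a map of
$\dual$ of the form $k\mapsto\pm k+k'$ with $k'\in\dual$. The motions form a group.
For $H\colon\dual\times\dual\to\CC$, set
\begin{equation}\label{eq:tri}
 \tri H=\sup_{z,x,\alpha,\alpha'}\Phi^d(z,x)
 \Bigl|\int\rmd k\,e_{z,x}(k)\,H(\alpha k,\alpha'k)\Bigr|,
\end{equation}
where $\alpha$ and $\alpha'$ run over all motions. This is a finite seminorm on a
finite-dimensional space, so it is continuous. With
$(f\otimes g)(k,k')=f(k)g(k')$, we write
\[
 [f,g]=\tri{f\otimes g}=[g,f].
\]

\begin{lemma}\label{lem:norm}
The supremum in \eqref{eq:tri} may be restricted to $\alpha'=\mathrm{id}$.
Moreover, for any $W$ and $\tW$,
\begin{equation}\label{eq:Fdiff}
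 \maxn{F[W]_{t_1,t_2}-F[\tW]_{t_1,t_2}}=\max\bigl([1,W_{t_2}-\tW_{t_2}],\
 \tri{W_{t_1}\otimes W_{t_2}-\tW_{t_1}\otimes\tW_{t_2}}\bigr).
\end{equation}
In particular, $\maxn{F[W]_{t_1,t_2}}=\max([1,W_{t_2}],[W_{t_1},W_{t_2}])$. Also,
$\|g\|_{1/3,\infty}\le[1,g]$ for every $g$.
\end{lemma}

\begin{proof}
If $\alpha''$ is a motion, then $e_{z,x}\circ\alpha''$ is a unimodular constant
times $e_{z',\pm x}$, where $|z'_j|=|z_j|$ for all $j$. By a change of variables,
the pairs $(\alpha,\alpha')$ and $(\alpha\alpha'',\alpha'\alpha'')$ therefore give
the same supremum over $(z,x)$. The choice $\alpha''=(\alpha')^{-1}$ proves the
first claim. The choice $\alpha''k=\alpha^{-1}(\sigma k)$, with a suitable sign
$\sigma$, turns the arguments of $H$ into $(\sigma k,k+k')$. These are the
arguments in \eqref{eq:F}, and \eqref{eq:Fdiff} follows. For the last claim, take
$z=0$ and note that $\Phi^d(0,x)=\prod_j\br{x_j}^{1/3}$.
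\end{proof}

\subsection{Rewriting the collision operator}

The kernel $\mathcal K_s$ is symmetric in $k_2$ and $k_3$, since $\theta^2=1$. We
may thus replace $h_0h_1h_3$ by $h_0h_1h_2$ in \eqref{eq:C}, and we obtain
\begin{equation}\label{eq:CA}
 \mathcal C^\lambda(h,\tau_0)=\int_{|s|\le\lambda^{-2}\tau_0}\rmd s\,A_s[h]h,
\end{equation}
where $A_s[h]$ is the linear operator
\[
 (A_s[h]g)(k_0)=\frac12\int\rmd k_1\rmd k_2\rmd k_3\,\mathcal K_s
 \bigl((\theta h_1h_2+qh_2)g_3-(2\theta h_1h_2+qh_1)g_0+\theta h_2h_3g_0\bigr).
\]
Hence $(A_s[h]-A_s[\tilde h])g$ is a linear combination of functions
\begin{equation}\label{eq:Q}
 Q(k_0)=\int\rmd k_1\rmd k_2\rmd k_3\,\mathcal K_s\,H(k_n,k_{n+1})\,g(k_l),
 \qquad(n,l)\in\{(1,3),(1,0),(2,0)\},
\end{equation}
and the absolute values of the coefficients add up to at most $3$. Here $H$ is one
of $h\otimes h-\tilde h\otimes\tilde h$, $1\otimes(h-\tilde h)$, and
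$(h-\tilde h)\otimes1$, so that by Lemma~\ref{lem:norm}
\begin{equation}\label{eq:H}
 \tri H\le\maxn{F[h]-F[\tilde h]}.
\end{equation}

\begin{lemma}\label{lem:rep}
Let $\zeta(k)_j=s\bigl(1+(-1)^n\rme^{-\ci2\pi k^{(j)}}\bigr)$. Let $\iota=1$ if
$l=3$, and $\iota=0$ if $l=0$. Then $Q(k_0)$ is a sum of four expressions of the
form
\begin{equation}\label{eq:rep}
 \sum_{y,y'\in\Lambda}V(y)V(y')\int\rmd k\;b(k)\,e_{\zeta(k),w}(k_0)\,g(k_0-\iota k),
 \qquad|b(k)|\le\frac{\tri H}{\Phi^d(\zeta(k),v)} .
\end{equation}
The points $v,w\in\{0,\pm y\}+\{0,\pm y'\}$ depend on neither $k$ nor $k_0$. The
coefficient $b(k)$ may depend on $y$ and $y'$, but not on $k_0$.
\end{lemma}

\begin{proof}
Parametrize the solutions of $k_0+k_1=k_2+k_3$ by $k,\xi\in\dual$ as follows:
\[
 (k_1,k_2,k_3)=
 \begin{cases}(\xi-k,\ \xi,\ k_0-k),&n=1,\\(k-k_0,\ \xi,\ k-\xi),&n=2.\end{cases}
\]
Then $k_l=k_0-\iota k$, and for fixed $k$ both $k_n$ and $k_{n+1}$ are motions of
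$\xi$ which do not involve $k_0$. Since $\omega$ is even,
$\omega_0+\omega_1-\omega_2-\omega_3=\psi(k_0)-\psi(\xi)$, where
$\psi(\xi)=\omega(\xi)+(-1)^n\omega(\xi-k)$. Up to an additive constant,
$-s\psi(\xi)$ equals $\operatorname{Re}\sum_j\zeta(k)_j\rme^{\ci2\pi\xi^{(j)}}$.
Therefore
\[
 \rme^{-\ci s(\omega_0+\omega_1-\omega_2-\omega_3)}
 =e_{\zeta(k),0}(k_0)\,e_{-\zeta(k),0}(\xi).
\]
The square in \eqref{eq:kernel} is a sum of four terms
$\pm\widehat V(P)\widehat V(P')$ with $P,P'\in\{k_1-k_2,k_1-k_3\}$. Each of $P$
and $P'$ is one of $-k$, $k-k_0-\xi$, and $\xi-k_0$. Thus
\[
 \pm\widehat V(P)\widehat V(P')=\sum_{y,y'}V(y)V(y')\,\chi\,
 \rme^{\ci2\pi(\xi\cdot v+k_0\cdot w)},
\]
with $v,w$ as stated and with a unimodular factor $\chi=\chi(k,y,y')$. This gives
the expression in \eqref{eq:rep} with
$b(k)=\chi\int\rmd\xi\,e_{-\zeta(k),v}(\xi)H(k_n,k_{n+1})$, and the bound on $b$
follows from \eqref{eq:tri}.
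\end{proof}

\section{Estimates of the weight function and the collision operator}\label{sec:est}

\begin{lemma}\label{lem:weight}
Let $z,\zeta\in\CC$ with $|\zeta|\le L^\beta/2$, and let $x,w\in\Z/L\Z$. Then
\[
 \frac{\Phi(z,x)}{\br\zeta^{1/2}\,\Phi(z+\zeta,x+w)}
 \le\sqrt2\,\br w^{1/2}\bigl(\br{z+\zeta}^{-\tb}+\kappa\br\zeta^{-\tb}\bigr).
\]
\end{lemma}

\begin{proof}
Put $r=|z|$ and $r'=|z+\zeta|$, so that $|r-r'|\le|\zeta|$. As a function of $x$,
the weight is a maximum of two multiples of powers of $\br x$, with exponents in
$[-\frac12,\frac13]$. Hence \eqref{eq:peetre} gives
$\Phi(r',x)\le2^{1/4}\br w^{1/2}\Phi(r',x+w)$. Since $\tb=\frac12-\frac\beta2$ and
$\kappa\ge1$, it is now enough to show that
\begin{equation}\label{eq:cases}
 \frac{\Phi(r,x)}{\Phi(r',x)}\le
 \begin{cases}1+\br\zeta^{1/2}\br{r'}^{-1/2},&r'\le r,\\
 2^{1/4}\kappa\,\br\zeta^{\beta/2},&r'>r.\end{cases}
\end{equation}

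Let $r'\le r$. The functions $-\gamma(r)$ and $\varphi(r)\br r^{-1/2}$ are
non-increasing, and so is $\Phi(r,x)\br r^{-1/2}$. The ratio is therefore at most
$(\br r/\br{r'})^{1/2}$, and \eqref{eq:cases} follows from
$\br r\le\br{r'}+\br\zeta$.

Let $r'>r$. The numerator of $\varphi$ in \eqref{eq:Phi} is non-decreasing.
Applying \eqref{eq:peetre} to the denominator, we get
$\varphi(r)\le2^{1/4}\br\zeta^{\beta/2}\varphi(r')$. It remains to check that
$\br x^{\gamma(r')-\gamma(r)}\le\kappa$. For $L\le L_0$, this holds because
$|x|\le L_0/2$ and the exponent is at most $\frac13$. For $L>L_0$, put
$u=L^{1-\beta}/16>1$. Then $b_L-a_L=(2u-\frac32)L^\beta\ge uL^\beta/2$, and thus
$\gamma(r')-\gamma(r)\le1/(3u)$. Moreover,
\[
 L/L_0=u^{1/(1-\beta)}\le8^{(u-1)/(1-\beta)}\le(L_0/2)^{u-1},
\]
so that $\br x\le(L/L_0)\br{L_0/2}\le\br{L_0/2}^u=\kappa^{3u}$, as required.
\end{proof}

We can now prove the linear estimate on which both theorems rest. Put
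\[
 a=12(3\kappa)^dM_V,\qquad a_\infty=12\cdot2^{d/12}N_V .
\]

\begin{proposition}\label{prop:main}
For $|s|\le L^\beta/4$ and all $f,g,h,\tilde h\colon\dual\to\CC$,
\begin{align}
 [f,(A_s[h]-A_s[\tilde h])g]&\le a\,D_\tb(s)\,\maxn{F[h]-F[\tilde h]}\,[f,g],
 \label{eq:main1}\\
 \|(A_s[h]-A_s[\tilde h])g\|_\infty&\le
 a_\infty D_{1/2}(s)\,\maxn{F[h]-F[\tilde h]}\,\|g\|_\infty .\label{eq:main2}
\end{align}
Since $A_s[0]=0$ and $F[0]=0$, these include bounds for $A_s[h]$ itself.
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, \eqref{eq:H}, and Lemma~\ref{lem:rep}, it suffices to estimate one
expression \eqref{eq:rep} and to multiply the result by $3\cdot4=12$. Write
$\zeta=\zeta(k)$. Since $|\zeta_j|\le L^\beta/2$, we have
$\Phi(\zeta_j,v_j)\ge\br{\zeta_j}^{1/2}\br{v_j}^{-1/6}$. This and
\eqref{eq:peetre} give
\begin{equation}\label{eq:b}
 |b(k)|\le\tri H\prod_{j=1}^d\frac{\br{v_j}^{1/6}}{\br{\zeta_j}^{1/2}},\qquad
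 \br{v_j},\br{w_j}\le\sqrt2\,\br{y_j}\br{y'_j}.
\end{equation}
The number $\zeta_j=s\pm s\,\rme^{-\ci2\pi k^{(j)}}$ depends only on $k^{(j)}$. So
the $k$-integral factorizes, and Lemma~\ref{lem:polygon} yields
\[
 \int\rmd k\,|b(k)|\le2^{d/12}D_{1/2}(s)\,\tri H\prod_j(\br{y_j}\br{y'_j})^{1/6}.
\]
Summing against $|V(y)V(y')|$ proves \eqref{eq:main2}.

For \eqref{eq:main1}, fix $z$, $x$, and a motion $\alpha$. By Lemma~\ref{lem:norm},
we have to integrate \eqref{eq:rep} over $k_0$ against
$\Phi^d(z,x)\,e_{z,x}(k_0)f(\alpha k_0)$. The definition of $[f,g]$ gives
\[
 \Bigl|\int\rmd k_0\,e_{z+\zeta,x+w}(k_0)\,f(\alpha k_0)\,g(k_0-\iota k)\Bigr|
 \le\frac{[f,g]}{\Phi^d(z+\zeta,x+w)} .
\]
The pair $(y,y')$ thus contributes at most $|V(y)V(y')|\,\tri H\,[f,g]$ times
\begin{align*}
 \int\rmd k\prod_j
 \frac{\br{v_j}^{1/6}\,\Phi(z_j,x_j)}{\br{\zeta_j}^{1/2}\,\Phi(z_j+\zeta_j,x_j+w_j)}
 &\le\int\rmd k\prod_j2^{5/6}(\br{y_j}\br{y'_j})^{2/3}
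 \bigl(\br{z_j+\zeta_j}^{-\tb}+\kappa\br{\zeta_j}^{-\tb}\bigr)\\
 &\le\bigl(2^{5/6}(1+\kappa)\bigr)^dD_\tb(s)\prod_j(\br{y_j}\br{y'_j})^{2/3}.
\end{align*}
The first step uses Lemma~\ref{lem:weight} and \eqref{eq:b}. The second applies
Lemma~\ref{lem:polygon} to both terms of each factor. As $\kappa\ge2$, we have
$2^{5/6}(1+\kappa)\le3\kappa$. Summing over $y,y'$ and taking the supremum over
$z,x,\alpha$ proves \eqref{eq:main1}.
\end{proof}

Integration over $s$ produces the finite constants
\[
 K=a\int_\R\rmd s\,D_\tb(s),\qquad K_\infty=a_\infty\int_\R\rmd s\,D_{1/2}(s).
\]
We check in Appendix~\ref{app:const} that they compare with \eqref{eq:constants}
as follows:
\begin{equation}\label{eq:compare}
 4K\le c_{\beta,2}M_V,\qquad K_\infty\le c_3N_V,\qquad
 15a\le c_{\beta,4}M_V,\qquad2a_\infty\le c_5N_V .
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the well-posedness theorem}

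\begin{proposition}\label{prop:apriori}
Suppose that $2Km_0T_*<1$ and that $\tau$ is continuous and satisfies
\eqref{eq:range}. Let $W$ be a continuous solution of \eqref{eq:W} on
$[0,T_1]\subset[0,T_*]$ with $W_0=\win$, and put
$I(T)=\int_0^T\rmd t\,\maxn{F[W_t]}$. Then, for $T\in[0,T_1]$ and every
$f\colon\dual\to\CC$,
\begin{gather}
 [f,W_T]\le[f,\win]\,\rme^{KI(T)},\qquad
 \|W_T\|_\infty\le\|\win\|_\infty\,\rme^{K_\infty I(T)},\label{eq:gron}\\
 \Tn{F[W]}\le m_0\,\rme^{2KI(T)},\qquad
 \rme^{2KI(T)}\le\frac1{1-2Km_0T}.\label{eq:apriori}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:W}, \eqref{eq:CA}, and \eqref{eq:main1},
\[
 [f,W_T]\le[f,\win]+K\int_0^T\rmd t\,I'(t)\,[f,W_t].
\]
By \eqref{eq:main2}, the same holds with $\|\cdot\|_\infty$ and $K_\infty$ in place
of $[f,\cdot\,]$ and $K$. Gr\"onwall's inequality gives \eqref{eq:gron}.

Let $t_1,t_2\le T$. We use \eqref{eq:gron} with $f=W_{t_1}$, then symmetry, and
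then \eqref{eq:gron} with $f=\win$:
\begin{equation}\label{eq:twice}
 [W_{t_1},W_{t_2}]\le[W_{t_1},\win]\,\rme^{KI(T)}
 =[\win,W_{t_1}]\,\rme^{KI(T)}\le m_0\,\rme^{2KI(T)} .
\end{equation}
Also $[1,W_{t_2}]\le m_0\rme^{KI(T)}$, so Lemma~\ref{lem:norm} gives the first
bound in \eqref{eq:apriori}. In particular $I'\le m_0\rme^{2KI}$, and hence
$(\rme^{-2KI})'\ge-2Km_0$. Integrating from $0$ to $T$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Since $4m_0\le(1+m_0)^2$, the assumption and \eqref{eq:compare} imply
$4Km_0T_*\le c_{\beta,2}M_Vm_0T_*\le\frac14$. Thus Proposition~\ref{prop:apriori}
applies. Choose
\begin{equation}\label{eq:N}
 N>\|\win\|_\infty\exp\Bigl(\frac{K_\infty m_0T_*}{1-2Km_0T_*}\Bigr).
\end{equation}
By the proposition, every solution on an interval $[0,T_1]\subset[0,T_*]$ satisfies
$\|W_T\|_\infty<N$ on that interval.

The map $h\mapsto\mathcal C^\lambda(h,\tau(T,t))$ is a polynomial map of the
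finite-dimensional space $\R^{\dual}$ into itself, with coefficients continuous in
$(T,t)$. Let $\Pi$ truncate each value of $h$ to $[-N,N]$. Then
$h\mapsto\mathcal C^\lambda(\Pi h,\tau(T,t))$ has a global Lipschitz constant $C$,
uniformly for $0\le t\le T\le T_*$. It does not matter that $C$ depends on
$\lambda$ and $L$. The Picard iterates of the truncated equation converge uniformly
on $[0,T_*]$, their increments being $O((CT_*)^n/n!)$. If the sup norm of their
limit $W$ reached $N$ at a first time $T_1$, then $W$ would solve \eqref{eq:W} on
$[0,T_1]$, contradicting the preceding paragraph. So $W$ solves \eqref{eq:W} on
$[0,T_*]$.

The inequalities $2Km_0T_*<1$ and \eqref{eq:N} remain true for all data close to
$\win$. Any solution $W'$ with such data is therefore also bounded by $N$, and
Gr\"onwall's inequality gives
$\|W_T-W'_T\|_\infty\le\rme^{CT}\|W_0-W'_0\|_\infty$. This proves uniqueness and
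continuous dependence.

Finally, \eqref{eq:wp1} follows from \eqref{eq:gron} and \eqref{eq:compare}. The
bounds \eqref{eq:wp2} follow from Lemma~\ref{lem:norm} and \eqref{eq:apriori},
because
\[
 1-2Km_0T\ge\sqrt{1-4Km_0T}\ge\sqrt{1-c_{\beta,2}M_Vm_0T}\ge\sqrt3/2 .\qedhere
\]
\end{proof}

\subsection{Proof of the error estimate}

The error term enters through the following bound for an explicit integral, which
is verified in Appendix~\ref{app:E}. For $0\le T'\le T$,
\begin{equation}\label{eq:tail}
 \int_0^{T'}\rmd t\,\biggl|\int_{\lambda^{-2}\ttau(T',t)}^{\lambda^{-2}\tau(T',t)}
 \rmd s\,D_\tb(s)\biggr|\le\mathcal E_\beta(\lambda,\tau,\ttau,T).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:err}]
Fix $T$, put $\mu=\frac43m_0$, and let
$\mathcal S=\{1\}\cup\{W_t,\tW_t:0\le t\le T\}$. By \eqref{eq:compare} we have
$Km_0T_*\le\frac18$, and so $K\mu T\le\frac16$. Proposition~\ref{prop:apriori}
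applies to both solutions, and for both of them $\rme^{2KI(T)}\le\frac43$. Using
\eqref{eq:gron} twice, as in \eqref{eq:twice}, we obtain
\[
 [f,W_t]\le\mu,\qquad[f,\tW_t]\le\mu\qquad(f\in\mathcal S,\ t\le T).
\]
In particular, $\Tn{F[W]}\le\mu$ and $m_0\le\widetilde m\le\mu$.

Let $\Delta=W-\tW$, $\varepsilon=\Tn{F[W]-F[\tW]}$, and
$X=\sup\{[f,\Delta_t]:f\in\mathcal S,\ t\le T\}<\infty$. From \eqref{eq:Fdiff} and
\[
 W_{t_1}\otimes W_{t_2}-\tW_{t_1}\otimes\tW_{t_2}
 =W_{t_1}\otimes\Delta_{t_2}+\Delta_{t_1}\otimes\tW_{t_2}
\]
we get $\varepsilon\le2X$. For $T'\le T$, subtracting the two equations gives
\begin{align}
 \Delta_{T'}&=\int_0^{T'}\rmd t\int_{|s|\le\lambda^{-2}\tau(T',t)}\rmd s\,
 \Bigl(A_s[W_t]\Delta_t+(A_s[W_t]-A_s[\tW_t])\tW_t\Bigr)\nonumber\\
 &\quad+\int_0^{T'}\rmd t\int_{\lambda^{-2}\ttau(T',t)}^{\lambda^{-2}\tau(T',t)}
 \rmd s\,(A_s[\tW_t]+A_{-s}[\tW_t])\tW_t .\label{eq:Delta}
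\end{align}
Only values $|s|\le L^\beta/4$ occur here, by \eqref{eq:range}. Apply the seminorm
$[f,\cdot\,]$ with $f\in\mathcal S$. Then \eqref{eq:main1} and \eqref{eq:tail} yield
\[
 X\le K\mu T(X+\varepsilon)+2a\mu^2\mathcal E\le\tfrac12X+2a\mu^2\mathcal E .
\]
Hence $\varepsilon\le2X\le8a\mu^2\mathcal E\le15a\widetilde m^2\mathcal E$. By
\eqref{eq:compare} and Lemma~\ref{lem:norm}, this proves \eqref{eq:err1}.

Next, apply the sup norm to \eqref{eq:Delta}. From \eqref{eq:main2},
$D_{1/2}\le D_\tb$, and \eqref{eq:tail}, we find
\[
 \|\Delta_{T'}\|_\infty\le K_\infty\mu\int_0^{T'}\rmd t\,\|\Delta_t\|_\infty
 +(K_\infty T\varepsilon+2a_\infty\widetilde m\mathcal E)
 \sup_{t\le T}\|\tW_t\|_\infty .
\]
By \eqref{eq:compare}, \eqref{eq:err1}, and $c_3\le c_5c_6$, the factor in
parentheses is at most
$c_5N_V\widetilde m(1+c_{\beta,4}c_6M_V\widetilde mT)\mathcal E$. Moreover,
$K_\infty\mu\le\frac43c_3N_V\widetilde m$. Gr\"onwall's inequality now gives
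\eqref{eq:err2}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Comparison of the constants}\label{app:const}

We verify \eqref{eq:compare}. Since $2^{2/3}\cdot2^{7/6}\sqrt3>6$, we have
$c_{\beta,4}\ge32(6\kappa)^d$. Also $c_5\ge32\cdot2^{d/6}$. Thus
\begin{equation}\label{eq:app}
 c_{\beta,4}M_V\ge\tfrac83\,2^da,\qquad c_5N_V\ge\tfrac83\,a_\infty,
\end{equation}
which gives the last two inequalities in \eqref{eq:compare}, as $d\ge3$. For
$d\nu>1$, direct integration shows that
$\int_\R D_\nu=2(\frac94)^{1/\nu}\frac{d\nu}{d\nu-1}$. Hence
\[
 4K=8a\Bigl(\frac94\Bigr)^{d/p}\frac p{p-1},\qquad
 K_\infty=\frac{81}8\,\frac d{d-2}\,a_\infty .
\]

If $p\ge2$, then
$4K\le16a(\frac32)^d\le6c_{\beta,4}M_V\le c_{\beta,2}M_V$. If $1<p<2$, we use
$(\frac d{d-1})^d>\rme>\frac83$ and
\[
 \frac{\sqrt\pi\,\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)}
 =\int_\R\frac{\rmd s}{\br s^p}\ge\int_\R\frac{\rmd s}{(1+|s|)^p}=\frac2{p-1}.
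\]
Together with \eqref{eq:app} and $(\frac{16}9)^d\ge\frac92$, these give
\[
 c_{\beta,2}M_V\ge\frac83\,2^da\cdot\frac43\,\frac{2^d}{p-1}
 \ge\frac{16a}{p-1}\Bigl(\frac94\Bigr)^d\ge4K .
\]

For $u>0$ we have $2^u\ge(\rme\ln2)u$ and $(1+u)^d\ge(1+u)^3\ge\frac{27}4u$.
Therefore, for every $\beta\in(0,1-2/d)$,
\[
 c_{\beta,6}\ge4\rme\ln2\cdot\frac{27}{2\pi\beta}>\frac{32}\beta>\frac{32d}{d-2}.
\]
By \eqref{eq:app}, it follows that
$c_3N_V\ge\frac13c_6a_\infty\ge\frac{32}3\frac d{d-2}a_\infty\ge K_\infty$.

\subsection{Evaluation of the error term}\label{app:E}

We verify \eqref{eq:tail}. Since
$(2+\frac4{\pi\beta})2^{-\tb}\ge(2+\frac4\pi)/\sqrt2>\frac94$, we have
\[
 D_\tb(s)\le\min\bigl(1,(p-1)\eta\,s^{-p}\bigr),\qquad s>0 .
\]
If $\tau$ is constant, integrating the second bound proves \eqref{eq:tail}.

Let $\tau(T,t)=T-t$. We may assume $T>0$. The function
$J(u)=\int_u^\infty D_\tb$ is decreasing, and it satisfies
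$J(u)\le\min(1+\eta,\eta u^{1-p})$. After the substitution $t\mapsto T'-t$, the
left side of \eqref{eq:tail} is at most
\[
 \int_0^T\rmd t\,J\bigl(\lambda^{-2}\min(t,\widetilde T_0)\bigr)
 \le\frac TU\int_0^U\rmd u\,J(u),\qquad U=\lambda^{-2}\min(T,\widetilde T_0).
\]
Here we used that the mean of a non-increasing function over $[0,T]$ is at most its
mean over $[0,\min(T,\widetilde T_0)]$. For $U\le1$, the right side is at most
$(1+\eta)T$. For $U>1$, it is at most
\[
 \frac TU\Bigl(1+\eta+\eta\int_1^U\rmd u\,u^{1-p}\Bigr).
\]
The last integral is bounded by $U^{2-p}/(2-p)$ if $p<2$, by $\ln U$ if $p=2$, and
by $1/(p-2)$ if $p>2$. In each case, the result is at most
$(1+\eta+\eta\ell)\,T\max(1,U)^{-\min(p-1,1)}$, which is the error term of
Definition~\ref{def:E}.

\begin{thebibliography}{9}

\bibitem{DH}
Y.~Deng and Z.~Hani.
Full derivation of the wave kinetic equation.
\emph{Invent. Math.}, 233:543--724, 2023.

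\bibitem{GIT}
P.~Germain, A.~D. Ionescu, and M.-B. Tran.
Optimal local well-posedness theory for the kinetic wave equation.
\emph{J. Funct. Anal.}, 279:108570, 2020. arXiv:1711.05587.

\bibitem{G}
K.~Gr\"ochenig.
\emph{Foundations of Time-Frequency Analysis}.
Birkh\"auser, Boston, 2001.

\bibitem{LM}
J.~Lukkarinen and M.~Marcozzi.
Wick polynomials and time-evolution of cumulants.
\emph{J. Math. Phys.}, 57:083301, 2016.

\bibitem{LMS}
J.~Lukkarinen, P.~Mei, and H.~Spohn.
Global well-posedness of the spatially homogeneous Hubbard--Boltzmann equation.
\emph{Comm. Pure Appl. Math.}, 68:758--807, 2015. arXiv:1212.2575.

\bibitem{LP}
J.~Lukkarinen and S.~Pirnes.
Symmetric and antisymmetric cumulant hierarchies and Wick polynomials of operators.
Preprint, arXiv:2610.31374, 2026.

\bibitem{LPV}
J.~Lukkarinen, S.~Pirnes, and A.~Vuoksenmaa.
Finite lattice kinetic equations for bosons, fermions, and discrete NLS.
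Preprint, arXiv:2601.10486, 2026.

\bibitem{LS}
J.~Lukkarinen and H.~Spohn.
Weakly nonlinear Schr\"odinger equation with random initial data.
\emph{Invent. Math.}, 183:79--188, 2011.

\bibitem{MNST}
P.~S. Madsen, P.~T. Nam, H.~Spohn, and M.-B. Tran.
On the asymptotic behavior at the kinetic time of a weakly interacting Fermi gas.
Preprint, arXiv:2605.13499, 2026.

\end{thebibliography}

\end{document}
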